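\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\G}{G}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Db}{{\mathbf D^{\mathrm{b}}}}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
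\newcommand{\cW}{\mathcal{W}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sYmu}{\mathsf{Y}^{\mathrm{mu}}}

\begin{document}

\title{Residual categories for Grassmannians via periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kuznetsov and Smirnov describing the residual category of Fonarev's Lefschetz collection on $\G(p,pm)$ for a prime $p$. Complete orthogonality of the generators follows formally from the fact that the induced polarization permutes them cyclically. In an appendix we show that for every Grassmannian $\G(k,n)$ Fonarev's collection is full and its residual category has a full completely orthogonal exceptional collection.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Bbbk$ be a field of characteristic zero. We consider a smooth projective variety $X$ over $\Bbbk$ with a line bundle $\cO(1)$ such that $\omega_X\cong\cO(-n)$ for some $n>0$, and we write $\Db(X)$ for the bounded derived category of coherent sheaves. The exceptional collections in $\Db(X)$ that concern us are those compatible with the twist by $\cO(1)$.

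\begin{definition}
(i) A sequence $E_1,\dots,E_r$ in $\Db(X)$ is an \textsf{exceptional collection} if $\Ext^\bullet(E_i,E_i)=\Bbbk$ and $\Ext^\bullet(E_i,E_j)=0$ for $i>j$. It is \textsf{completely orthogonal} if the vanishing holds for all $i\ne j$, and \textsf{full} if the triangulated subcategory $\langle E_1,\dots,E_r\rangle$ it generates is the whole category.

(ii) A \textsf{Lefschetz collection} is an exceptional collection divided into $n$ consecutive blocks, such that each block after the first is a subcollection of the preceding one twisted by $\cO(1)$. If the last block generates the category $\fa(n-1)$, then
\[
\cR=\langle \fa,\fa(1),\dots,\fa(n-1)\rangle^\perp
\]
is the \textsf{residual category} of the collection.
\end{definition}

\begin{example}\label{ex:g24}
Let $X=\G(2,V)$ with $\dim V=4$, and let $\cU$ be the tautological subbundle. The Lefschetz collection
\[
\cO,\ \cU^*;\quad \cO(1),\ \cU^*(1);\quad \cO(2);\quad \cO(3)
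\]
is full and has $\fa=\langle\cO\rangle$. Its residual category is generated by the projections of $\cU^*$ and $\cU^*(1)$. Up to shift these are the completely orthogonal bundles $(V/\cU)^*$ and $\cU$. The exact sequence
\[
0\to\cU^*\to V\otimes\cO(1)\to\Lambda^3V\otimes\cO(2)\to\cU^*(2)\to0
\]
shows that the projection of the next twist $\cU^*(2)$ is again a shift of $(V/\cU)^*$.
\end{example}

Fonarev~\cite{Fo} constructed a Lefschetz collection on every Grassmannian $\G(k,n)$, generalizing this example and the collections on $\G(2,n)$ from~\cite{Ku}. Its residual category $\cR_{k,n}$ was studied by Kuznetsov and Smirnov~\cite{KS}. The first part of the next conjecture is due to Fonarev. The second is due to Kuznetsov and Smirnov, who were guided by semisimplicity of the small quantum cohomology.

\begin{conj}[{\cite[Conjecture~4.4]{Fo}, \cite[Conjecture~3.10]{KS}}]\label{conj}
\textup{(i)} Fonarev's collection is full.

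\textup{(ii)} The category $\cR_{k,n}$ has a full completely orthogonal exceptional collection.
\end{conj}

Both parts were known for coprime $k$ and $n$ by~\cite{Fo}, for $k=2$ by~\cite{Ku,CMKMPS}, and for $k=3$ by~\cite{KS}. The main theorem of~\cite{KS} treats $\G(p,pm)$ with $p$ prime. It says that $\cR_{p,pm}$ is generated by $m$ completely orthogonal exceptional bundles together with the orthogonal to Fonarev's collection, and that the natural autoequivalence $\tau$ of the residual category permutes these bundles up to shift.

Our main purpose is to give a short proof of this result, stated below as Theorem~\ref{thm:main}. It rests on the following observation: \emph{an exceptional collection whose members are rotated cyclically, up to shift, by an autoequivalence is completely orthogonal}, because any member can be rotated to the first position. One exact sequence, as in Example~\ref{ex:g24}, shows that $\tau$ acts in this way. No $\Ext$-groups need to be computed beyond those that make Fonarev's collection exceptional. This replaces the auxiliary cones, their decompositions, and the four vanishing lemmas of~\cite[\S4.1]{KS}.

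In the Appendix we go further and prove Conjecture~\ref{conj} for all $k$ and $n$ (Theorem~\ref{thm:general}). To our knowledge this is new. The proof of Theorem~\ref{thm:main} does not depend on the Appendix.

Here is the plan. Section~\ref{sec:residual} contains a general criterion for complete orthogonality. In Section~\ref{sec:grassmannians} we recall Fonarev's collection and state the two theorems. In Section~\ref{sec:proof} we check the criterion for $\G(p,pm)$. Appendix~\ref{sec:appendix} deals with arbitrary Grassmannians.

\begin{rmk}
Several ingredients come from earlier work. The functor $\tau$, the exact sequence that we use, and the description of the residual bundles by its truncations appear in~\cite{KS}. Periodicity is proved there as well, but after orthogonality~\cite[Proposition~4.7]{KS}. The closest precursors of our observation are the arguments with the Serre functor in~\cite[Remark~3.12 and Corollary~4.8]{KS}. Staircase complexes, their use in fullness proofs, and the approach to semiorthogonality through Bott's theorem and Littlewood--Richardson inequalities are due to Fonarev~\cite{Fo}. The new points in the Appendix are the convex weight~\eqref{eq:weight}, the freedom in the choice of twists, and the termination argument in Proposition~\ref{prop:full}.
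\end{rmk}

\section{Residual categories and periodicity}\label{sec:residual}

In this section $X$ is any smooth projective variety with $\omega_X\cong\cO(-n)$. We use the standard properties of mutations from~\cite{BK}.

\subsection{The induced polarization}

Let $\fa\subset\Db(X)$ be generated by an exceptional collection, and assume that $\fa,\fa(1),\dots,\fa(n-1)$ are semiorthogonal. Set
\[
\cB=\langle\fa,\fa(1),\dots,\fa(n-1)\rangle,\qquad \cR=\cB^\perp,
\]
and let $\pi=\bL_\cB\colon\Db(X)\to\cR$ be the left mutation through $\cB$. This exact functor kills $\cB$ and is the identity on $\cR$.

Suppose that an exceptional collection has a subcollection generating $\cB$. Mutating each of the remaining objects in turn to the left of this subcollection replaces it by its image under $\pi$. Hence:
\begin{itemize}
\item[$(\ast)$] the images under $\pi$ of the remaining objects, in their original order, form an exceptional collection, whose right orthogonal in $\cR$ is the right orthogonal to the original collection in $\Db(X)$.
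\end{itemize}

The \textsf{induced polarization} of $\cR$ is the functor $\tau(G)=\bL_\fa(G(1))$. We need only the following two properties of it (cf.~\cite[Theorem~2.8]{KS}).

\begin{lemma}\label{lemma:tau}
The functor $\tau$ is an autoequivalence of $\cR$. If $E\in\langle\fa(1),\dots,\fa(n-1)\rangle^\perp$, then
\[
\tau(\pi(E(t)))\cong\pi(E(t+1))\qquad\text{for } 0\le t\le n-2.
\]
\end{lemma}

\begin{proof}
We have $\Db(X)=\langle\cR(1),\fa(1),\dots,\fa(n)\rangle$, and so by Serre duality
\[
\Db(X)=\langle\fa,\cR(1),\fa(1),\dots,\fa(n-1)\rangle.
\]
Thus $\bL_\fa$ is an equivalence of $\cR(1)$ onto $\cR$. Note also that $\tau(G)\cong\pi(G(1))$ for $G\in\cR$, since the cone of $G(1)\to\tau(G)$ lies in $\fa$.

The object $E(t)$ is right orthogonal to $\fa(t+1),\dots,\fa(n-1)$, so the cone of $E(t)\to\pi(E(t))$ lies in $\langle\fa,\dots,\fa(t)\rangle$. After a twist by $\cO(1)$ this cone is still in $\cB$. Applying $\pi$ to the twisted morphism gives the required isomorphism.
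\end{proof}

\subsection{A criterion for complete orthogonality}

\begin{prop}\label{prop:criterion}
Let $0<m<n$ and let $E$ be an exceptional vector bundle such that the sequence
\begin{equation}\label{eq:collection}
\fa,\,E;\ \fa(1),\,E(1);\ \dots;\ \fa(m-1),\,E(m-1);\ \fa(m);\ \dots;\ \fa(n-1)
\end{equation}
is semiorthogonal. Let $\cC$ be its right orthogonal. Assume that there is an exact sequence of vector bundles
\begin{equation}\label{eq:period}
0\to E\to P_1\to\dots\to P_N\to E(m)\to0
\end{equation}
with $P_j\in\fa(t_j)$ and $1\le t_1\le\dots\le t_N\le m$. Then
\[
\cR=\langle\cC,F_0,\dots,F_{m-1}\rangle,
\]
where the $F_i$ are completely orthogonal exceptional vector bundles. The functor $\tau$ permutes them cyclically up to shift, and $\tau(\cC)=\cC$.
\end{prop}

\begin{proof}
Put $G_i=\pi(E(i))$. By $(\ast)$ the collection $G_0,\dots,G_{m-1}$ is exceptional and $\cR=\langle\cC,G_0,\dots,G_{m-1}\rangle$. Lemma~\ref{lemma:tau} and the functor $\pi$ applied to~\eqref{eq:period} give
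\[
\tau(G_i)\cong G_{i+1}\quad(0\le i<m),\qquad G_m\cong G_0[N].
\]
So the autoequivalence $\tau$ permutes $G_0,\dots,G_{m-1}$ cyclically up to shift, and therefore preserves their orthogonal $\cC$. For $0\le i<j<m$ we apply $\tau^{m-j}$ and get
\[
\Ext^\bullet(G_i,G_j)\cong\Ext^\bullet(G_{i+m-j},G_0[N])=0,
\]
because $0<i+m-j<m$. Thus the collection is completely orthogonal.

It remains to show that $G_i$ is a shift of a vector bundle for $0\le i<m$. Twist~\eqref{eq:period} by $\cO(i-m)$, so that the twists of its terms increase weakly from $i-m<0$ to $i\ge0$. Let $F_i$ be the image of the differential going from the last term with negative twist to the next term. The two halves of the sequence are a left and a right resolution of $F_i$. The right resolution shows that $F_i$ is locally free, and we have
\[
F_i\in\langle E(i-m),\fa(i-m+1),\dots,\fa(-1)\rangle,
\qquad
F_i\in\langle\fa,\dots,\fa(i),E(i)\rangle.
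\]
By~\eqref{eq:collection}, both $\fa(u)$ and $E(u)$ are right orthogonal to $\fa(j)$ when $0<j-u<n$. So $F_i\in\fa(j)^\perp$ for $0\le j\le i$ by the first inclusion, and for $i<j<n$ by the second. Hence $F_i\in\cR$. Applying $\pi$ to the right resolution, we see that $G_i$ is a shift of $F_i$.
\end{proof}

\section{Lefschetz collections for Grassmannians}\label{sec:grassmannians}

From here on $X=\G(k,n)=\G(k,V)$ with $\dim V=n$, the tautological subbundle is denoted by $\cU$, and $\cO(1)=\det\cU^*$. All intervals are intervals of integers.

\subsection{Kapranov's collection}

We index Schur functors by sets. For a set of integers $A=\{a_1>\dots>a_k\}$ put
\[
E_A=\Sigma^\lambda\cU^*,\qquad\text{where }\lambda_i=a_i-(k-i).
\]
Then $E_{A+t}\cong E_A(t)$. The Young diagrams in the $k\times(n-k)$ rectangle correspond to the $k$-element subsets of $[0,n)$. We denote the set of these by $\sY_{k,n}$. It is ordered lexicographically, by comparing $a_1$ first, then $a_2$, and so on.

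\begin{thm}[\cite{Ka}]\label{thm:kapranov}
The bundles $E_A$, $A\in\sY_{k,n}$, taken in the lexicographic order, form a full exceptional collection.
\end{thm}

We will also use Bott's theorem in its relative form.

\begin{thm}[{\cite[\S4.1]{We}}]\label{thm:bott}
Let $\cW$ be a vector bundle of rank $d$ on a variety $Y$, and let $q\colon\G(r,\cW)\to Y$ be the Grassmann bundle with tautological subbundle $\cS$. For non-increasing $\alpha\in\bZ^r$ and $\beta\in\bZ^{d-r}$ set
\[
T=\Sigma^\alpha\cS^*\otimes\Sigma^\beta(q^*\cW/\cS)^*,\qquad \rho=(d-1,\dots,1,0).
\]
If $(\alpha,\beta)+\rho$ has two equal entries, then $Rq_*T=0$. Otherwise $Rq_*T\cong\Sigma^\gamma\cW^*[-\ell]$, where $\gamma+\rho$ is the decreasing rearrangement of $(\alpha,\beta)+\rho$ and $\ell$ is the length of the rearranging permutation.
\end{thm}

\subsection{Fonarev's collection}

Identify $[0,n)$ with $\bZ/n\bZ$. Fonarev's cyclic action on Young diagrams then becomes the rotation $A\mapsto A+1 \bmod n$. We write $o(A)$ for the length of the orbit of $A$, and call $A$ \textsf{short} if $o(A)<n$.

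A set $A\in\sY_{k,n}$ is \textsf{upper triangular} if $\lambda_i\le(n-k)(k-i)/k$ for all $i$, that is,
\begin{equation}\label{eq:upper}
a_i\le(k-i)\,n/k\qquad\text{for }1\le i\le k.
\end{equation}
In particular, such a set contains $0$. Every orbit contains an upper triangular set \cite[Lemma~3.2]{Fo}, and the lexicographically smallest of these is called \textsf{minimal upper triangular}. Let $\sYmu_{k,n}$ be the set of these representatives, and put
\[
\cA_t=\big\langle E_A \mid A\in\sYmu_{k,n},\ t<o(A)\big\rangle,\qquad 0\le t<n.
\]

\begin{thm}[{\cite[Theorem~4.3]{Fo}}]\label{thm:fonarev}
The categories $\cA_0,\cA_1(1),\dots,\cA_{n-1}(n-1)$ are semiorthogonal.
\end{thm}

This is also a special case of Lemma~\ref{lemma:ext} below. The resulting Lefschetz collection is \textsf{Fonarev's collection}. Its right orthogonal $\cC_{k,n}$ is called the \textsf{phantom category} in~\cite{KS}.

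\subsection{The residual category of $\G(k,n)$}

We apply Section~\ref{sec:residual} to
\[
\fa=\cA_{n-1}=\big\langle E_A\mid A\in\sYmu_{k,n},\ o(A)=n\big\rangle
\]
and denote the residual category by $\cR_{k,n}$.

\begin{thm}[{\cite[Theorem~3.13]{KS}}]\label{thm:main}
For a prime $p$ and any $m\ge1$ there is a semiorthogonal decomposition
\[
\cR_{p,pm}=\langle\cC_{p,pm},F_0,F_1,\dots,F_{m-1}\rangle
\]
in which $F_0,\dots,F_{m-1}$ are completely orthogonal exceptional vector bundles. The induced polarization maps $\cC_{p,pm}$ onto itself and permutes the $F_i$ up to shift. In particular, for $\G(p,pm)$ part~\textup{(i)} of Conjecture~\textup{\ref{conj}} implies part~\textup{(ii)}.
\end{thm}

The proof occupies the next section. The following complement is proved in the Appendix.

\begin{thm}\label{thm:general}
For all $k$ and $n$ we have $\cC_{k,n}=0$. The category $\cR_{k,n}$ is generated by completely orthogonal exceptional objects $G_S$ indexed by the short sets $S\in\sY_{k,n}$, and $\tau(G_S)$ is a shift of $G_{S+1}$.
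\end{thm}

\section{Staircase complexes and the residual category}\label{sec:proof}

To apply Proposition~\ref{prop:criterion} we need the sequence~\eqref{eq:period}. We construct it and then identify its terms.

\subsection{Staircase complexes}

In terms of sets, Fonarev's staircase complex \cite[Proposition~5.3]{Fo} keeps $k-1$ elements fixed and moves the remaining one by $n$. For completeness we derive it from a Koszul complex. Related constructions can be found in~\cite[Appendix~A]{DS} and~\cite[\S2.3]{Fo24}.

\begin{lemma}\label{lemma:staircase}
Let $B\subset(c,c+n)$ be a set of $k-1$ integers. The bundles
\[
\Lambda^{x-c}V\otimes E_{B\cup\{x\}},\qquad x\in[c,c+n]\setminus B,
\]
arranged in the order of increasing $x$, are the terms of an exact sequence
\[
0\to E_{B\cup\{c\}}\to\dots\to E_{B\cup\{c+n\}}\to0.
\]
\end{lemma}

\begin{proof}
Write $B=\{b_1>\dots>b_{k-1}\}$ and $\beta_i=b_i-(k-1-i)$. Let $q\colon\G(1,\cU)\to X$ be the projective bundle, with tautological line bundle $\cL$. A twist of the Koszul complex of the nowhere vanishing section of $V\otimes\cL^{-1}$ is an exact complex with terms
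\[
T_x=\Lambda^{x-c}V\otimes\cL^{k-1-x}\otimes\Sigma^\beta(q^*\cU/\cL)^*,\qquad c\le x\le c+n.
\]
The sequence to be rearranged in Theorem~\ref{thm:bott} is $(x,b_1,\dots,b_{k-1})$. Hence $Rq_*T_x=0$ for $x\in B$, and otherwise
\[
Rq_*T_x\cong\Lambda^{x-c}V\otimes E_{B\cup\{x\}}[-\ell(x)],\qquad \ell(x)=\#\{b\in B\mid b>x\}.
\]
Consider the spectral sequence with first page $R^jq_*T_x$, which converges to zero. The total degree $x+\ell(x)$ grows by exactly one from each nonzero term to the next. So the only possible differentials go from each term to the next one, and they make the terms into a complex whose cohomology is the limit of the spectral sequence. This complex is therefore exact.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $k=p$ and $n=pm$, and set
\[
B=\{m,2m,\dots,(p-1)m\},\qquad \Theta=B\cup\{0\}.
\]

\begin{lemma}\label{lemma:terms}
If $x\in(0,n)\setminus B$, then $E_{B\cup\{x\}}\in\fa(\min(x,m))$.
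\end{lemma}

\begin{proof}
Let $A=(B\cup\{x\})-\min(x,m)$. Its least element is $0$, its consecutive elements differ by at most $m$, and $\max A<n-m$. The first two properties give~\eqref{eq:upper}.

Consider a rotation of $A$ by a nonzero element of $\bZ/n\bZ$, and assume that the result contains $0$. Then a nonzero element of $A$ was moved to $0$, so its predecessor in $A$ was moved to a number at least $n-m$. Hence the rotated set is lexicographically greater than $A$. This shows both that $A$ is minimal upper triangular and that $o(A)=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
A short set is a union of cosets of a nontrivial subgroup of $\bZ/n\bZ$. As it has a prime number $p$ of elements, it is a single coset. So the only short orbit is that of $\Theta$. It has length $m$, and $\Theta$ is its only upper triangular member. For $\Theta$ all inequalities~\eqref{eq:upper} are equalities, so it is the last element of $\sYmu_{p,pm}$. Thus Fonarev's collection has the form~\eqref{eq:collection} with $E=E_\Theta$.

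Lemma~\ref{lemma:staircase} with $c=0$ gives an exact sequence that starts with $E$ and ends with $E_{B\cup\{n\}}=E(m)$. By Lemma~\ref{lemma:terms} it is of the form~\eqref{eq:period}. The theorem now follows from Proposition~\ref{prop:criterion}.
\end{proof}

\appendix

\section{Fullness and the residual category for $\G(k,n)$}\label{sec:appendix}

Here we prove Theorem~\ref{thm:general}. We show that the twists of the short sets in Fonarev's collection can be chosen in many ways, each of which gives a full exceptional collection. Comparing these collections yields periodicity, and hence orthogonality.

\subsection{Cuts}

Regard $S\in\sY_{k,n}$ as a subset of $\bZ/n\bZ$, and let $S[t]$ be its lift to $[t,t+n)$. Call $t\in\bZ$ a \textsf{cut} of $S$ if $S[t]-t\in\sYmu_{k,n}$. The cuts of $S$ form one residue class modulo $o(S)$. Fonarev's collection consists of the bundles $E_{S[t]}$, where $S$ runs over $\sY_{k,n}$ and $t$ is the least non-negative cut of $S$.

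Let $f$ be the $n$-periodic function on $\bZ$ with $f(a)=2^na+2^a$ for $0\le a<n$, and put
\begin{equation}\label{eq:weight}
w_t(S)=\sum_{s\in S}f(s-t).
\end{equation}

\begin{lemma}\label{lemma:cuts}
The cuts of $S$ are the integers $t$ at which $w_t(S)$ is minimal.
\end{lemma}

\begin{proof}
We have $w_t(S)=w_0(S[t]-t)$. Since $\sum_{a\in A}2^a<2^n$ for $A\subset[0,n)$, the function $w_0$ compares sets first by the sum of their elements and then lexicographically. So it suffices to show that $A$ is upper triangular if and only if it has the least sum in its orbit. Rotation by $-t$, where $0\le t<n$, changes the sum by
\[
n\cdot\#\{a\in A\mid a<t\}-kt.
\]
This is non-negative for all such $t$ if and only if it is non-negative for $t=a_1,\dots,a_k$, which is condition~\eqref{eq:upper}.
\end{proof}

For $u<t<u+n$ consider the $n$-periodic function $g(s)=f(s-t)-f(s-u)$, so that $w_t(S)-w_u(S)=\sum_{s\in S}g(s)$. As $f$ is strictly increasing and strictly convex on $[0,n)$,
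\begin{equation}\label{eq:convex}
\begin{aligned}
&g\text{ is positive and strictly increasing on }[u,t),\\
&g\text{ is negative and strictly decreasing on }[t,u+n).
\end{aligned}
\end{equation}

\subsection{Semiorthogonality}

We use Weyl's inequalities for tensor products, see \cite[(2), (11), and Theorem~11]{Fu}. If the representation $\Sigma^\mu$ of $\GL_k$ occurs in $\Sigma^\lambda\otimes\Sigma^\gamma$, then
\begin{equation}\label{eq:weyl}
\mu_{i+j-1}\le\lambda_i+\gamma_j,\qquad \mu_{i+j-k}\ge\lambda_i+\gamma_j,
\end{equation}
each inequality holding whenever its indices lie in $[1,k]$.

\begin{lemma}\label{lemma:ext}
Let $t$ be a cut of $S$ and $u$ a cut of $S'$, with $u<t<u+n$. If $S\ne S'$, then $\Ext^\bullet(E_{S[t]},E_{S'[u]})=0$.
\end{lemma}

\begin{proof}
Write $S[t]=\{a_1>\dots>a_k\}$ and $S'[u]=\{b_1>\dots>b_k\}$, and let $\lambda$ and $\mu$ be the corresponding weights. Suppose that the $\Ext$-space is nonzero. Then $\Sigma^\mu$ occurs in $\Sigma^\lambda\otimes\Sigma^\gamma$ for some $\gamma$ with $H^\bullet(X,\Sigma^\gamma\cU^*)\ne0$. By Theorem~\ref{thm:bott} the decreasing sequence $\gamma_i+n-i$ avoids $[0,n-k)$. Let $j$ be the number of its non-negative terms. Then $\gamma_j\ge j-k$ if $j>0$, and $\gamma_{j+1}\le j-n$ if $j<k$. Substituting this into~\eqref{eq:weyl} gives
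\[
b_i\ge a_{i+k-j}\quad(1\le i\le j),\qquad b_{i+j}\le a_i-n\quad(1\le i\le k-j).
\]
So there is a bijection $\sigma\colon S[t]\to S'[u]$ such that for each $a$ either
\[
t\le a\le\sigma(a)<u+n\qquad\text{or}\qquad u\le\sigma(a)\le a-n<t.
\]
In both cases~\eqref{eq:convex} gives $g(\sigma(a))\le g(a)$, with equality only if $\sigma(a)\equiv a \bmod n$. By Lemma~\ref{lemma:cuts},
\[
0\le w_t(S')-w_u(S')=\sum_a g(\sigma(a))\le\sum_a g(a)=w_t(S)-w_u(S)\le0.
\]
Hence equality holds for every $a$, and $S=S'$.
\end{proof}

\subsection{Fullness}

We order the pairs $(S,t)$, where $t$ is a cut of $S$, first by $t$ and then lexicographically by $S[t]-t$.

\begin{prop}\label{prop:full}
For each $S\in\sY_{k,n}$ choose any cut $z(S)\in[0,n)$. In the above order, the bundles $E_{S[z(S)]}$ form a full exceptional collection.
\end{prop}

\begin{proof}
The collection is exceptional by Theorem~\ref{thm:kapranov} and Lemma~\ref{lemma:ext}. Let $\cA$ be the category it generates. Consider the $k$-element sets $A\subset[0,2n)$ with $\max A-\min A<n$, and write $z(A)$ for $z(A\bmod n)$. Call such a set \textsf{bad} if $E_A\notin\cA$. By Theorem~\ref{thm:kapranov} it suffices to prove that there are no bad sets.

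A bad set $A$ is not contained in $[z(A),z(A)+n)$, so it admits moves of one of the following two kinds.
\begin{itemize}
\item If $c=\min A<z(A)$, an \textsf{up move of level $c$} replaces $c$ by an element of $(c,c+n]\setminus A$.
\item If $c=\max A-n\ge z(A)$, a \textsf{down move of level $c$} replaces $c+n$ by an element of $[c,c+n)\setminus A$.
\end{itemize}
In both cases $0\le c<n$, and the new set is again of the type we consider. By Lemma~\ref{lemma:staircase} the bundle $E_A$ has a right or a left resolution by sums of bundles $E_{A'}$, with $A'$ obtained from $A$ by one move. So some move takes $A$ to a bad set. As there are finitely many sets, the existence of a bad set implies the existence of a closed cycle of moves. We show that no such cycle exists.

Along a cycle, each number that is removed is also inserted, and conversely. Let $y$ be the highest level of a move in the cycle. Then the cycle contains an up move of level $y$. Indeed, a down move of level $y$ removes $y+n$, and among the moves of level at most $y$ only an up move of level $y$ can insert this number.

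Let $A\to A'$ be an up move of level $y$ in the cycle, and let $x\in(y,y+n]$ be the inserted number. Since $x>y$, it can only be removed by a down move, so $x\ge n$. We claim that
\begin{equation}\label{eq:claim}
z(A')>y.
\end{equation}
Put $t=z(A)$ and $u=z(A')$, and suppose that $u\le y$. Then $0\le u\le y<t<n$. In particular the reductions $S$ and $S'$ of $A$ and $A'$ are different, so $x<y+n$. Now use~\eqref{eq:convex}. If $x<u+n$, then $g(x)<0<g(y)$. If $x\ge u+n$, then $u\le x-n<y<t$, and again $g(x)<g(y)$. Therefore
\[
w_t(S')-w_u(S')=w_t(S)-w_u(S)+g(x)-g(y)<0,
\]
which contradicts Lemma~\ref{lemma:cuts}, as $u$ is a cut of $S'$. This proves~\eqref{eq:claim}.

Finally, look at the move that follows $A\to A'$ in the cycle. If it is an up move, its level is $\min A'>y$. If it is a down move, its level is at least $z(A')>y$. Both contradict the choice of $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:general}}]
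Proposition~\ref{prop:full}, applied to the least non-negative cuts, gives $\cC_{k,n}=0$.

A set that is not short has exactly one cut in $[0,n)$, and the corresponding bundles generate $\cB$. For a short set $S$ and a cut $t\in[0,n)$ put $G_{S,t}=\pi(E_{S[t]})$. By Proposition~\ref{prop:full} and $(\ast)$, for every choice of cuts the objects $G_{S,z(S)}$ form a full exceptional collection in $\cR_{k,n}$.

We first show that up to shift $G_{S,t}$ is independent of $t$. Let $t$ and $t'=t+o(S)$ be cuts of $S$ in $[0,n)$. For a short set $S'\ne S$ let $u$ and $u'$ be its least and greatest cuts in $[0,n)$. Short orbits have length at most $n/2$, so
\[
u'-u=n-o(S')\ge o(S)=t'-t.
\]
Moreover $S[t]-t=S[t']-t'$, and likewise for $S'$. Hence either $(S',u)$ precedes $(S,t)$, or $(S',u')$ follows $(S,t')$. Choose $z(S')=u$ in the first case and $z(S')=u'$ otherwise. The two choices $z(S)=t$ and $z(S)=t'$ now give full exceptional collections in $\cR_{k,n}$ that agree in every position but one. A member of a full exceptional collection is determined up to shift by its position and the other members. So $G_{S,t'}$ is a shift of $G_{S,t}$.

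Let $G_S$ be any of the objects $G_{S,t}$. Given short sets $S\ne S'$, choose the greatest cut for $S$ and the least cut for $S'$. Then $z(S)\ge n/2>z(S')$, so $\Ext^\bullet(G_S,G_{S'})=0$. Thus the $G_S$ are completely orthogonal. Lastly, for the least non-negative cut $t$ of $S$ we have $t\le n-2$, and Lemma~\ref{lemma:tau} gives $\tau(G_{S,t})\cong G_{S+1,t+1}$.
\end{proof}

\begin{rmk}
For composite $k$ we do not prove that the objects $G_S$ are shifts of vector bundles, which is expected in~\cite[\S4.1]{KS}.
\end{rmk}

\end{document}
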